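\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\Oinf}{\Omega_{\infty}}
\newcommand{\tOinf}{\tilde{\Omega}_{\infty}}

\begin{document}

\title[Pure infiniteness for Artin-Tits monoids of finite type]{A short proof of
pure infiniteness for C*-algebras\\ of Artin-Tits monoids of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Omland and Spielberg that the
groupoid C*-algebra $C^*_r(G\ltimes\tOinf)$ of an irreducible Artin-Tits monoid
of finite type is simple and purely infinite. It uses neither normal forms nor a
case analysis of Coxeter graphs. The same method yields their theorem on
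boundary quotients of non-reversible monoids.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm}\setlength{\parskip}{0.25cm}

\section{Introduction}

The Toeplitz algebra and the Cuntz algebras are the first members of a large
family of C*-algebras built from monoids. When a monoid $P$ embeds into a group
$G$, its semigroup C*-algebra is the reduced crossed product of a partial action
of $G$ on a compact space $\Omega$ (see \cite[\S~5]{CELY}). Questions about
ideals and pure infiniteness then become questions about divisibility in $P$.

Our subject is the case where $P$ is an irreducible Artin-Tits monoid of finite
type, such as a Braid monoid. Here $\Omega$ consists of a discrete copy of $P$,
a fixed point $\infty$, and a remaining part $\tOinf$. The first two account for
the compact operators and for the boundary quotient $C^*_r(G)$. Li, Omland and
Spielberg showed that $C^*_r(G\ltimes\tOinf)$ is simple and purely infinite if
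$P$ has at least three generators \cite[Theorem~4.39]{LOS}. They encode the
points of $\tOinf$ by infinite Garside normal forms. Eighteen lemmas, treating
linear and branched Coxeter graphs separately, supply the normal forms needed
for minimality and local contractiveness, and aperiodic normal forms supply
points with trivial stabilizer. Li later determined the ideal structure for all
irreducible Artin-Tits monoids by means of Garside families
\cite[Theorem~C]{Li}, referring to \cite{LOS} for the finite type case.

The purpose of this paper is to prove the theorem directly, for two or more
generators (see Theorem~\ref{thm:AT}). There are two ideas. First, a walk
through all vertices of the Coxeter graph spells out a word $w$ with the
following property: if $x$ is not divisible by the first vertex of the walk, then
the last vertex is the only generator dividing $wx$ (see
Proposition~\ref{prop:walk}). Secondly, the points of $\Omega$ are subsets of
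$P$, and the action respects their intersections. A group element that fixes an
open subset of $\tOinf$ pointwise is therefore forced to fix a point of $P$,
where the action is free (see Proposition~\ref{prop:crit}). No Garside element,
normal form or aperiodic sequence is needed.

Let us indicate what is borrowed. Proposition~\ref{prop:walk} takes the place of
\cite[Proposition~4.38]{LOS}. Both are close relatives of the strong
connectivity of the Charney graph, which goes back to Bestvina
\cite[Proposition~4.9]{Be}; see also \cite{GT}, and \cite[Theorem~2.12]{AGJM}
for a proof covering all irreducible Artin-Tits monoids. The idea of moving a
set of generators around the Coxeter graph comes from this line of work, and
Lemma~\ref{lem:step} should be compared with \cite[Lemma~4.18]{LOS} and
\cite[Lemma~2.13]{AGJM}. Those papers construct normal sequences. We only need
an upper bound for the set of generators dividing a product, and for this a
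single walk suffices. As in \cite{LOS}, we pass from dynamics to C*-algebras by
the standard criteria of Renault and Anantharaman-Delaroche. No result of
\cite{AGJM,Be,GT,Li,LOS} is used in our proofs.

Finally, in \S~\ref{sec:nonrev}, we derive from Proposition~\ref{prop:crit} the
other main pure infiniteness result of \cite{LOS}, which concerns non-reversible
monoids. That section is not needed for Theorem~\ref{thm:AT}. The results of
\cite{LOS} on nuclearity and K-theory are not discussed here.

\section{Preliminaries}

Throughout, $P$ is a submonoid of a countable group $G$, and the identity $e$ is
its only invertible element. We write $p\preceq q$ if $q\in pP$, and
$[q]=\{p\in P: p\preceq q\}$. We assume that $P$ is right LCM, i.e., any two
elements $p,q$ with a common upper bound have a least one, $p\vee q$.

\subsection{Semigroup C*-algebras}

We use the description of $\Omega$ from \cite{Ni,Sp}. Its points are the subsets
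$x\subseteq P$ containing $e$ such that, for all $p,q\in x$, we have
$[p]\subseteq x$, and $p\vee q$ exists and lies in $x$. (The corresponding
character $\chi$ in \cite{LOS} is given by $\chi(pP)=1\Leftrightarrow p\in x$.)
Thus $\Omega$ is closed under intersections, and it is a compact subspace of
$\{0,1\}^P$. The sets $\{x: x\cap F=y\cap F\}$, for finite $F\subseteq P$, form
a neighbourhood basis at $y$. The set of points without a largest element is
$\Oinf=\Omega\setminus\{[p]:p\in P\}$.

For $p\in P$ and $x\in\Omega$ put $px=\bigcup_{r\in x}[pr]$. The map
$x\mapsto px$ is a homeomorphism from $\Omega$ onto the compact open set
$\{y:p\in y\}$, with inverse $y\mapsto p^{-1}y=\{r\in P: pr\in y\}$. We have
$p(qx)=(pq)x$ and, since $p^{-1}$ clearly preserves intersections,
\begin{equation}\label{eq:rules}
 pr\in px\iff r\in x,\qquad p[r]=[pr],\qquad p(x\cap y)=px\cap py .
\end{equation}
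In the partial action $G\curvearrowright\Omega$, an element $g$ is defined
exactly at the points $qx$ for which $g=pq^{-1}$ with $p,q\in P$, and
$g.(qx)=px$. The subspace $\Oinf$ is invariant. The semigroup C*-algebra of $P$
is isomorphic to $C^*_r(G\ltimes\Omega)$ \cite[Theorem~5.6.41]{CELY}.

\subsection{Simplicity and pure infiniteness}

The following is the special case of \cite[Proposition~II.4.6]{Re} and
\cite[Proposition~2.4]{An} that we need.

\begin{theorem}\label{thm:std}
Let $G$ act partially on a non-empty second countable locally compact Hausdorff
space $X$. Suppose that all orbits are dense, that the points with trivial
stabilizer are dense, and that every non-empty open set contains a compact open
set $V$ with $g.V\subsetneq V$ for some $g\in G$ defined on $V$. Then
$C^*_r(G\ltimes X)$ is simple and purely infinite.
\end{theorem}

In our setting, all three hypotheses can be checked with one test set.

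\begin{proposition}\label{prop:crit}
Let $X\subseteq\Omega$ be locally compact and invariant, and let $Y$ be a
compact open subset of $X$ such that
\begin{enumerate}
\item[(a)] every orbit in $X$ meets $Y$;
\item[(b)] every non-empty open subset of $X$ contains $pY$ for some $p\in P$;
\item[(c)] there are distinct $y,y'\in Y$ with $y\cap y'=[r]$ for some $r\in P$.
\end{enumerate}
Then all orbits in $X$ are dense, the points with trivial stabilizer are
comeagre in $X$, and $C^*_r(G\ltimes X)$ is simple and purely infinite.
\end{proposition}

\begin{proof}
Orbits are dense by (a) and (b).

For $p\neq q$ in $P$, consider the closed set $E_{p,q}=\{x\in X: px=qx\}$. If it
had interior in $X$, it would contain $dY$ for some $d\in P$, and
\eqref{eq:rules} would give
\[
 [pdr]=pdy\cap pdy'=qdy\cap qdy'=[qdr],
\]
whence $p=q$. So the countably many sets $qE_{p,q}$ are nowhere dense in $X$.
Every point with non-trivial stabilizer lies in one of them. Hence the remaining
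points are comeagre, and dense by Baire's theorem.

Applying (b) to $Y\setminus\{y\}$, we find $q\in P$ with $qY\subsetneq Y$. Any
non-empty open set contains some $V=pY$, and $pqp^{-1}$ maps $V$ onto
$pqY\subsetneq V$. Now apply Theorem~\ref{thm:std}.
\end{proof}

\section{The reversible case: Artin-Tits monoids of finite type}

Let $P$ and $G$ be the monoid and the group generated by a finite set $S$ subject
to the relations $sts\cdots=tst\cdots$ for $s\ne t$, with $m_{st}=m_{ts}\geq 2$
factors on each side. The Coxeter graph has vertex set $S$, and $s,t$ are
\emph{neighbours} if $m_{st}\geq 3$. We assume that $|S|\geq 2$, that this graph
is connected (irreducibility), and that the associated Coxeter group is finite
(finite type). We use two classical facts.
\begin{itemize}
\item $P$ embeds into $G$, any two elements of $P$ have a least upper bound, and
$s\vee t=sts\cdots$ with $m_{st}$ factors for distinct $s,t\in S$ \cite{BS,Del}.
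\item The Coxeter graph has no cycles \cite[Chapter~V, \S~4.8]{Bou}. In
particular, the elements of the set $N(u)$ of neighbours of a vertex $u$ commute
with each other.
\end{itemize}

The relations preserve length, so each $[p]$ is finite and $\Oinf$ consists of
the infinite members of $\Omega$. The set $P$ itself is a fixed point
$\infty\in\Oinf$, and $\tOinf=\Oinf\setminus\{\infty\}$. For $x\in\Omega$ and
$s\in S$, put
\[
 \cL(x)=x\cap S,\qquad Y_s=\{x\in\Oinf:\cL(x)=\{s\}\}.
\]
The only point with $\cL(x)=\emptyset$ is $[e]$. Hence $[e]$, and with it every
$[p]$, is isolated, so that $\Oinf$ is compact. It follows that $\tOinf$ is
locally compact and that $Y_s$ is a compact open subset of $\tOinf$.

\begin{lemma}\label{lem:letters}
Let $x\in\Omega$ and $s,t\in S$.
\begin{enumerate}
\item[(i)] If $t\in wx$ for a word $w$ in which $t$ does not occur, then $t\in x$.
\item[(ii)] If $t\in sx$ and $t\in N(s)$, then $ts\in x$.
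\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t\in sx$ with $t\neq s$. Since also $s\in sx$, we have
$s\vee t=sts\cdots\in sx$. By \eqref{eq:rules}, $x$ contains the product
$ts\cdots$ with $m_{st}-1$ factors. This proves (ii), and also (i) for one-letter
words. The general case of (i) follows by induction.
\end{proof}

For $u\in S$, define
\[
 z_u=u\prod_{t\in N(u)}t .
\]

\begin{lemma}\label{lem:step}
If $x\in\Omega$ and $u\in S\setminus x$, then
$\cL(z_ux)\subseteq\{u\}\cup(\cL(x)\setminus N(u))$.
\end{lemma}

\begin{proof}
Let $t\in\cL(z_ux)$ with $t\neq u$. Suppose that $t\in N(u)$, and write
$z_u=utc$, where $c$ is the product of the other neighbours of $u$.
Lemma~\ref{lem:letters}~(ii) gives $tu\in tcx$, that is, $u\in cx$. Then $u\in x$
by Lemma~\ref{lem:letters}~(i), a contradiction. So $t\notin N(u)$. Thus $t$ does
not occur in $z_u$, and $t\in x$ by Lemma~\ref{lem:letters}~(i).
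\end{proof}

\begin{proposition}\label{prop:walk}
For all $u,s\in S$ there is $w\in P$ such that $\cL(wx)=\{s\}$ for every
$x\in\Omega$ with $u\notin x$.
\end{proposition}

\begin{proof}
Choose a walk $u=u_0,u_1,\dotsc,u_n=s$ in the Coxeter graph which visits every
vertex, repetitions being allowed, and set
\[
 w=z_{u_n}\cdots z_{u_1}z_{u_0}.
\]
Let $x_0=x$ and $x_{i+1}=z_{u_i}x_i$. We have $u_0\notin x_0$, and if
$u_i\notin x_i$ with $i<n$, then $u_{i+1}\notin x_{i+1}$ by
Lemma~\ref{lem:step}, because $u_{i+1}\in N(u_i)$. So the lemma applies at every
step: multiplication by $z_{u_i}$ removes the neighbours of $u_i$ from $\cL$, and
adds nothing but $u_i$.

Given a generator $t\neq s$, let $i<n$ be the last index with $u_i=t$. Then $t$
is removed by $z_{u_{i+1}}$ and is never added again, so $t\notin wx$. Finally,
$s\in wx$ because $w$ begins with $s$.
\end{proof}

\begin{example}
For the Braid monoid $\langle a,b,c \mid aba=bab,\ bcb=cbc,\ ac=ca\rangle^+$, the
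walk $a,b,c$ gives $w=(cb)(bac)(ab)$. The successive upper bounds for $\cL$ are
$\{b,c\}$, $\{a,c\}$, $\{b\}$ and $\{c\}$.
\end{example}

\begin{lemma}\label{lem:open}
Every non-empty open subset $U$ of $\tOinf$ contains $pY_t$ for some $p\in P$ and
$t\in S$.
\end{lemma}

\begin{proof}
Take $y\in U$. Every finite subset of $P$ has an upper bound, so there is
$d\in P$ such that $U$ contains all $x\in\tOinf$ with $x\cap[d]=y\cap[d]$. The
point $y\cap[d]$ of $\Omega$ is finite, hence equal to $[p]$ for some $p$. Write
$y=py'$ and $d=pq$. By \eqref{eq:rules}, we have $px\cap[d]=p(x\cap[q])$ for all
$x\in\Omega$, so that
\[
 px\cap[d]=[p]\iff x\cap[q]=[e]\iff\cL(x)\cap[q]=\emptyset .
\]
These conditions hold for $x=y'$. Since $y'$ is infinite, we can pick
$t\in\cL(y')$. Then $t\notin[q]$, so they hold for all $x\in Y_t$, and
$pY_t\subseteq U$.
\end{proof}

\begin{theorem}\label{thm:AT}
Let $G$ be an irreducible Artin-Tits group of finite type with at least two
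generators. Then $C^*_r(G\ltimes\tOinf)$ is simple and purely infinite.
\end{theorem}

\begin{proof}
Fix neighbours $s,u\in S$. We apply Proposition~\ref{prop:crit} with $X=\tOinf$
and $Y=Y_s$.

(a) Let $x\in\tOinf$. As $x\neq P$, there is a shortest element of
$P\setminus x$. Write it as $qv$ with $q\in x$ and $v\in S$. Then
$v\notin q^{-1}x$, and Proposition~\ref{prop:walk} provides $w$ with
$w(q^{-1}x)\in Y_s$.

(b) By Lemma~\ref{lem:open}, a non-empty open set contains some $pY_t$. No point
of $Y_s$ contains $u$, so Proposition~\ref{prop:walk} provides $w$ with
$wY_s\subseteq Y_t$. Hence the open set contains $pwY_s$.

(c) No relation applies to a power of a single generator. So the sets
$s^\infty=\{s^n:n\geq 0\}$ and $u^\infty=\{u^n:n\geq0\}$ are points of $Y_s$ and
$Y_u$, and $us\notin u^\infty$. By Lemma~\ref{lem:letters}, the point
$s(u^\infty)$ lies in $Y_s$ as well. Since $s^\infty=s(s^\infty)$, we obtain
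\[
 s^\infty\cap s(u^\infty)=s(s^\infty\cap u^\infty)=s[e]=[s].
\]
In particular, these two infinite sets are distinct.
\end{proof}

\section{The non-reversible case}\label{sec:nonrev}

Now let $P=\langle\Sigma\mid R\rangle^+$, where $\Sigma$ is countable,
$|\Sigma|\geq2$, and no relator (i.e., no side of a relation) is the empty word.
Assume that $P$ is right LCM and embeds canonically into
$G=\langle\Sigma\mid R\rangle$. Assume further that there is a non-empty word $z$
such that an occurrence of $z$ and an occurrence of a relator in a word can never
share a position. This restates the hypothesis of \cite[Theorem~3.1]{LOS}, where
the idea of using $z$ as a barrier is introduced. That paper also finds such a
word for its one-relator monoids with at least three generators.

Applying a relation leaves any occurrence of $z$ intact. Hence, for $a,b\in P$,
\begin{equation}\label{eq:barrier}
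 \text{every word representing $azb$ has the form $a'zb'$, where $a'$ represents $a$.}
\end{equation}
Recall that the boundary $\partial\Omega$ is the smallest non-empty closed
invariant subspace of $\Omega$, and that $C^*_r(G\ltimes\partial\Omega)$ is the
boundary quotient \cite[\S~5.7]{CELY}. We recover \cite[Theorem~3.1]{LOS} and the
pure infiniteness statement of \cite[Corollary~3.2]{LOS}.

\begin{theorem}
Let $X=\Oinf$ if $P\setminus\{e\}$ is a finite union of sets of the form $aP$,
and let $X=\Omega$ otherwise. Then all orbits in $X$ are dense, so that
$X=\partial\Omega$. Moreover, some point of $\Oinf$ has trivial stabilizer, and
$C^*_r(G\ltimes X)$ is simple and purely infinite.
\end{theorem}

\begin{proof}
The first case occurs exactly when $[e]$ is isolated in $\Omega$. Then every
$[p]$ is isolated, while in the second case none is. So in both cases $X$ is
compact and $\Oinf$ is comeagre in $X$. Also, $\Oinf$ is non-empty, as it contains
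$\bigcup_n[\sigma^n]$ for $\sigma\in\Sigma$. It therefore suffices to verify the
conditions of Proposition~\ref{prop:crit} for $Y=X$. Condition (a) is trivial.

(b) A non-empty open subset of $X$ contains $\{x\in X:x\cap F=y\cap F\}$ for some
$y\in\Oinf$ and some finite $F\subseteq P$. Enlarge $F$ so that each of its
elements is represented by a word all of whose prefixes represent elements of
$F$. As $y$ has no largest element, $y\cap F$ has an upper bound
$a\in y\setminus F$. We claim that $azx\cap F=y\cap F$ for all $x\in X$, which
gives (b) with $p=az$. The inclusion $\supseteq$ is clear. If $f\in azx\cap F$,
then by \eqref{eq:barrier} the chosen word for $f$ is a prefix of some $a'zb'$,
where $a'$ represents $a$. It cannot have $a'$ as a prefix, since $a\notin F$. So
it is a prefix of $a'$, and $f\in[a]\subseteq y$.

(c) Let $\omega$ be the last letter of $z$ and $\tau$ any other letter. No relator
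begins with $\omega$, so whether a word begins with $\omega$ depends only on the
element it represents. For $x\in X$, every element of $\omega x$ other than $e$
begins with $\omega$, and no element of $\tau x$ does. Thus $\omega x\ne\tau x$
and $\omega x\cap\tau x=[e]$.
\end{proof}

\end{document}
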